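\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\ga}{\gamma}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{Two closed orbits for non-resonant Reeb flows on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D40, 37J12, 37J46}
\keywords{Closed Reeb orbits, degenerate orbits, index recurrence, Smith theory}

\begin{abstract}
We prove that a Reeb flow on the standard contact sphere of dimension at least three has at least two simple closed orbits, provided that no simple closed orbit has a Floquet multiplier which is a root of unity different from $1$. The orbits may be arbitrarily degenerate, and no convexity or index condition is imposed. A second orbit is also forced by an orbit of mean index at least two, and by a simple irrational multiplier which is rationally independent of each of the other irrational ones. We deduce a similar result for finite quotients of the sphere. The existence of two orbits for a completely arbitrary flow remains open in dimension five and higher.
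\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ be the Liouville form of $\C^n$. Its restriction to a smooth star-shaped hypersurface is a contact form, and every contact form $\alpha$ on the standard contact sphere $S^{2n-1}$ arises in this way. A closed orbit $\ga$ of the Reeb flow of $\alpha$ is \emph{simple} if it is not an iterate of a shorter one. Its \emph{multipliers} are the eigenvalues of its linearized Poincar\'e map. We write $\mu(\ga)$ for the lower semicontinuous extension of the Conley--Zehnder index and $\Delta(\ga)$ for the mean index.

Rabinowitz \cite{Ra} proved that there is always a closed orbit, and a long-standing conjecture predicts at least $n$ simple ones. For $n=2$ this is a theorem \cite{CH,GHHM,LL}. In all dimensions it was proved for dynamically convex flows by \c{C}ineli, Ginzburg and G\"urel \cite{CGG1}, following work of Long and Zhu \cite{LZ}. It is also known for non-degenerate flows under various restrictions on the indices; see \cite{DLLW,FZ,GGM,Liu}.

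Much less is known when the indices are not restricted. Non-degenerate flows have two simple closed orbits \cite{Gu,Ka}, and Abreu, Gutt, Kang and Macarini \cite{AGKM} extended this to a large class of contact manifolds. For a degenerate flow with $n\geq3$, even the existence of a second orbit is an open problem; see the introduction of \cite{CGG3}. The difficulty is the following. The iterates of one non-degenerate orbit contribute to equivariant homology in degrees of a single parity, so nothing cancels. A degenerate orbit can have local homology of arbitrarily large rank in both parities, and the cancellations between its iterates are not determined by local data.

Our main result allows any degeneracy at the multiplier $1$. We call a simple closed orbit \emph{resonant} if one of its multipliers is a root of unity different from $1$. A multiplier $e^{2\pi i\theta}$ with $\theta\in\R\setminus\Q$ is called \emph{irrational}. It is \emph{free} if it is a simple eigenvalue and $1,\theta,\theta'$ are linearly independent over $\Q$ for every irrational multiplier $e^{2\pi i\theta'}\neq e^{\pm2\pi i\theta}$ of the same orbit.

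\begin{theorem}\label{thm:main}
Let $\alpha$ be a possibly degenerate contact form on the standard contact sphere $S^{2n-1}$, $n\geq2$. Assume one of the following:
\begin{itemize}
\item[(i)] no simple closed orbit is resonant;
\item[(ii)] some simple closed orbit has mean index at least $2$;
\item[(iii)] some simple closed orbit has a free multiplier.
\end{itemize}
Then $\alpha$ has at least two simple closed orbits. If it has only finitely many, then two of them, $\ga_1$ and $\ga_2$, either have different periods or satisfy $\mu(\ga_1^k)\neq\mu(\ga_2^k)$ for some $k\in\N$.
\end{theorem}

\begin{remark}
Hypothesis (i) holds for every non-degenerate form. It also holds at the opposite extreme, when all closed orbits are totally degenerate, that is, have $1$ as their only multiplier. Thus a totally degenerate simple orbit always forces a second one. For $n\geq3$ this was known, as far as we are aware, only under additional assumptions on its indices or its local homology, as in \cite{GHHM,GG2}.
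\end{remark}

\begin{remark}
Parts of (ii) and (iii) were known. A lone orbit cannot have mean index greater than $2$, by Lusternik--Schnirelmann theory \cite{GG2}. Its mean index is rational, by the resonance identity \cite{Vi,LLW}. What is new in these two items is the borderline value $\Delta=2$ and the case of a free multiplier with rational mean index.
\end{remark}

\begin{remark}
We do not solve the two-orbit problem in full. Theorem \ref{thm:main} reduces it to the case of a single resonant orbit with $0<\Delta<2$ and without free multipliers. Remark \ref{rmk:limit} explains where the proof stops.
\end{remark}

The last assertion of the theorem lets us pass to quotients, as in \cite{AGKM}. On a quotient some resonances are allowed.

\begin{corollary}\label{cor:quotient}
Consider a Reeb flow on the quotient of the standard contact sphere $S^{2n-1}$, $n\geq2$, by a finite group acting freely and preserving the co-oriented contact structure. Let $\bar\ga$ be a simple closed orbit and let $h$ be the order of its class in the fundamental group. Suppose that every root of unity $\zeta$ among the multipliers of $\bar\ga$ satisfies $\zeta^h=1$, or that $\bar\ga$ has a free multiplier. Then there is a second simple closed orbit.
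\end{corollary}

The plan of the proof resembles that of \cite{AGKM}. With only one orbit, the whole action filtration is assembled from recurring copies of the same local pieces. A count made far out in the filtration can therefore be compared with a count at its beginning. In \cite{AGKM} the count is possible because parity prevents cancellations, and the comparison is made by index recurrence.

Here parity is replaced by equivariant formality modulo a large prime $p$. We find $p$ consecutive sublevel sets whose reduced cohomology has the largest possible dimension $D$, and show that their equivariant cohomology is a free module. This determines exactly how the cohomology changes at each iterate. Under (i) or (ii) it follows that $D$ is at most the rank $b$ of the local homology of the orbit, whereas the very first iterate gives $D\geq2b-1$. Hence $b=1$, and the orbit turns out to be a symplectically degenerate maximum, which is excluded by \cite{GHHM}. Under (iii) we use a variant of index recurrence.

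Several ingredients come from elsewhere. The idea of combining the Smith inequality with an upper bound, so as to reach the maximal dimension on long action intervals, is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG1,CGG2}, and builds on \cite{Sh,SZ}. Filtering a sphere of loops by a homogeneous action function goes back to Viterbo \cite{Vi} and Givental \cite{Giv}. Inequality \eqref{eq:signed} below is a form of the resonance identity of \cite{Vi,LLW}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:model} sets up a finite dimensional model for the action filtration, in which ordinary Smith theory applies. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Corollary \ref{cor:quotient} in Section \ref{sec:quotient}.

\section{A finite dimensional model for the action filtration}\label{sec:model}

Throughout, $p$ is an odd prime and cohomology has coefficients in $\F_p$.

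\subsection{Indices}
We use the following facts from \cite[Chapters 9 and 10]{Lo}. Let $\nu(\ga)$ be the dimension of the fixed space of the linearized Poincar\'e map. Then $\Delta(\ga^k)=k\Delta(\ga)$ and
\begin{equation}\label{eq:range}
\Delta(\ga)-(n-1)\leq\mu(\ga)\leq\mu(\ga)+\nu(\ga)\leq\Delta(\ga)+(n-1).
\end{equation}
The last inequality is strict unless $\ga$ is totally degenerate.

Let $m$ be a common multiple of the orders of the roots of unity among the multipliers of $\ga$. Then $\nu(\ga^k)=\nu(\ga^{\gcd(k,m)})$, and the parity of $\mu(\ga^k)$ depends only on $k$ modulo $2m$. Let $e^{\pm2\pi i\theta_1},\dots,e^{\pm2\pi i\theta_s}$ be the distinct irrational multipliers. Bott's formula gives
\begin{equation}\label{eq:bott}
\mu(\ga^k)=k\Delta(\ga)+\sum_{j=1}^s\sigma_j\bigl(1-2\{k\theta_j\}\bigr)+c(k).
\end{equation}
Here $\{\cdot\}$ is the fractional part, $c$ is $m$-periodic, and $\sigma_j$ is an integer, equal to $\pm1$ if the corresponding multiplier is a simple eigenvalue.

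\subsection{Saddle point reduction}
Realize $\alpha$ on a star-shaped hypersurface $M=H^{-1}(1)$, where $H$ is positively homogeneous of degree two. The Reeb flow is the flow of $\dot z=i\nabla H(z)$ on $M$. Fix constants $0<a_-\leq a_+$ with $a_-\pi|z|^2\leq H\leq a_+\pi|z|^2$, a Lipschitz constant $L\geq2\pi a_+$ for $\nabla H$, and an integer $N_0>2L/\pi$.

For a loop $z(s)=\sum z_je^{2\pi ijs}$ of Sobolev class $H^{1/2}$, put
\[
\Phi_t(z)=\pi\sum_jj|z_j|^2-t\int_0^1H(z(s))\,ds .
\]
The first term is $\int z^*\lambda$, and the $L^2$-gradient of $\Phi_t$ is $-i\dot z-t\nabla H(z)$. For $t>0$, the non-zero critical points are the positive multiples of the loops $\ga(ts)$, where $\ga$ is a closed orbit of period $t$. The circle acts by translation in $s$.

Let $E_N$ be the span of the Fourier modes $|j|\leq N$ and let $S_N$ be its unit sphere. Suppose that $0\leq tL<\pi(N+1)$; this holds whenever $0\leq t\leq2N/N_0$. For $z\in E_N$, the function $w\mapsto\Phi_t(z+w)$ on $E_N^\perp$ is strongly convex in the positive modes and strongly concave in the negative ones. Its critical point equation is a contraction in $L^2$ with constant at most $1/2$. Let $w_t(z)$ be the unique solution and set
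\[
\phi^N_t(z)=\Phi_t(z+w_t(z))=\min_{w^+}\max_{w^-}\Phi_t(z+w^++w^-).
\]
This is the reduction of Amann and Zehnder \cite{AZ}. It has the following properties.

\begin{itemize}
\item[(R1)] The function $\phi^N_t(z)$ is $C^1$ in $(t,z)$, is $S^1$-invariant, and is positively homogeneous of degree two in $z$. It does not increase when $H$ increases, and $\partial_t\phi^N_t(z)=-\int H(z+w_t(z))<0$ for $z\neq0$. The map $z\mapsto z+w_t(z)$ identifies its critical points with those of $\Phi_t$.

\item[(R2)] It is smooth near the critical point given by a closed orbit $\ga$. There its Hessian has nullity $\nu(\ga)+2$ and index $2n(N+1)+\mu(\ga)-n-1$.

\item[(R3)] The loops in $E_N$ fixed by $\Z_l\subset S^1$ are those of the form $z(s)=y(ls)$ with $y\in E_{\lfloor N/l\rfloor}$. For these, $\phi^N_t(z)=l\,\phi^{\lfloor N/l\rfloor}_{t/l}(y)$.
\end{itemize}

Smoothness in (R2) follows from the implicit function theorem in $H^1$, since the loop avoids the origin. The index equals $2nN+n+\mu(\Psi)$, where $\Psi$ is the linearized flow in $\C^n$; see \cite{CZ} and \cite[Chapter 6]{Lo}. By homogeneity, $\Psi$ is the sum of the linearized Reeb flow on the contact structure and the identity on the plane spanned by $z$ and $\dot z$. Hence $\mu(\Psi)=\mu(\ga)-1$. Property (R3) follows from the uniqueness of $w_t(z)$.

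Define compact $S^1$-spaces
\[
Y_N^t=\{z\in S_N:\phi^N_t(z)\leq0\}.
\]
By (R1), the equation $\phi^N_{f_N(z)}(z)=0$ defines an invariant $C^1$ function $f_N$ on the region swept out by these sets, and the $Y^t_N$ are its sublevel sets. Its critical circles at a level $t>0$ correspond to the closed orbits of period $t$. Transversally to such a circle, $f_N$ has nullity $\nu(\ga)$ and the index given in (R2).

From now on, \emph{all cohomological degrees in the model $E_N$ are lowered by $2n(N+1)-n-1$}. With this convention the critical circle of $\ga$ has index $\mu(\ga)$.

\begin{lemma}\label{lem:ends}
\begin{itemize}
\item[(a)] If $t>0$ is smaller than every period, then $\tH^*(Y_N^t)$ is one-dimensional and lies in degree $n$.
\item[(b)] There is $\kappa\in\N$ such that the inclusion $Y_N^{k+1/2}\subset Y_N^{\kappa(k+1)+1/2}$ is null-homotopic whenever $k\geq0$ and $\kappa(k+1)N_0\leq N$.
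\end{itemize}
\end{lemma}

\begin{proof}
Let $Z^\tau=\{z\in S_N:\sum(j-\tau)|z_j|^2\leq0\}$. This set deformation retracts onto the unit sphere in the span of the modes $j\leq\tau$. For the Hamiltonian $a\pi|z|^2$ we have $Y^t_N=Z^{at}$.

For (a) we may assume that $tL<2\pi$. Deform $H$ linearly to $a_+\pi|z|^2$. By Wirtinger's inequality, $\Phi_t$ has no non-zero critical point at any stage. So zero remains a regular value on $S_N$, and $Y_N^t$ is homotopy equivalent to a sphere of dimension $2n(N+1)-1$.

For (b), monotonicity gives $Z^{a_-t}\subset Y^t_N\subset Z^{a_+t}$. Take $\kappa\geq(a_++1)/a_-$. The inclusion in question then factors through an inclusion $Z^\tau\subset Z^{\tau'}$ with $\tau+1\leq\tau'\leq N$. Up to homotopy this is the inclusion of a sphere in a sphere of larger dimension.
\end{proof}

\subsection{Local cohomology}
Suppose now that there are finitely many simple closed orbits, all of period $1$. Let $\ga$ be one of them and let $k\leq N/N_0$. The critical circle of $\ga^k$ is isolated and has isotropy group $\Z_k$, generated by the translation $g$ by $1/k$. Let $U$ be a small slice at a point $z$ of this circle and put
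\[
C^*(\ga^k)=H^*\bigl(U\cap\{f_N\leq k\},\,U\cap\{f_N\leq k\}\setminus\{z\}\bigr).
\]
We use the standard theory of isolated critical points and critical orbits \cite{GM,Ch}. By the splitting lemma, $C^*(\ga^k)$ lies in degrees between $\mu(\ga^k)$ and $\mu(\ga^k)+\nu(\ga^k)$. The corresponding group with integer coefficients is finitely generated. The next lemma is the Gromoll--Meyer iteration argument in our model.

\begin{lemma}\label{lem:local}
Let $m$ be as in \eqref{eq:bott}, let $d=\gcd(k,m)$, and let $e=\mu(\ga^k)-\mu(\ga^d)$. Then $C^*(\ga^k)\cong C^{*-e}(\ga^d)$, where the right-hand side is computed in the model $E_{N_0d}$. Under this isomorphism $g$ acts as $(-1)^e$ times the generator of $\Z_d$.
\end{lemma}

\begin{proof}
Write $k=dl$ and split $E_N=E'\oplus E''\oplus E'''$ as follows. The space $E'\cong E_{N_0d}$ is spanned by the modes $lj$ with $|j|\leq N_0d$. The space $E''$ is spanned by the remaining modes divisible by $l$, and $E'''$ by the modes not divisible by $l$. Extend $f_N$ to be homogeneous of degree zero, and consider its Hessian at $z$.

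By $\Z_l$-invariance, $E'''$ is orthogonal to $E'\oplus E''$ for the Hessian. By (R3), the restriction of $f_N$ to $E'\oplus E''$ is $lf_{\lfloor N/l\rfloor}$, and there $z$ represents $\ga^d$. Since $\nu(\ga^k)=\nu(\ga^d)$, the Hessian is non-degenerate on $E'''$. On $E''$ it is positive definite on the positive modes and negative definite on the negative modes. Indeed, the Hessian of $\Phi_d$ has this property on $E_{N_0d}^\perp$, and the minimax over higher modes preserves it.

Thus $f_N$ is non-degenerate along the fibres $y+E''+E'''$, for $y\in E'$ close to the projection of $z$. The fibrewise critical point is the one produced by the reduction to $E_{N_0d}$, and its value is $lf_{N_0d}(y)$. By the equivariant Morse lemma with parameters, on a slice $f_N$ takes the form $lf_{N_0d}+Q$, where $Q$ is an invariant non-degenerate quadratic form on $E''\oplus E'''$.

Let $V=V''\oplus V'''$ be a maximal invariant negative subspace for $Q$. By (R2), $\dim V=2n(N-N_0d)+e$. We may take $V''$ to be spanned by Fourier modes, so it has even dimension and $g$ preserves its orientation. Since $g$ has no fixed vector in $V'''$, its determinant there is $(-1)^{\dim V'''}=(-1)^e$. The K\"unneth formula finishes the proof.
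\end{proof}

\subsection{Symplectically degenerate maxima}
An isolated closed orbit $\ga$ is a \emph{symplectically degenerate maximum} if the local Floer homology of its Poincar\'e map is non-zero in degree $\Delta(\ga)+n-1$. We need the following theorem of Ginzburg, Hein, Hryniewicz and Macarini. See also \cite{GG2} for a treatment by equivariant symplectic homology.

\begin{theorem}[\cite{GHHM}]\label{thm:sdm}
Let $n\geq2$. If a Reeb flow on the standard contact $S^{2n-1}$ has a simple closed orbit which is a symplectically degenerate maximum, then it has infinitely many simple closed orbits.
\end{theorem}

In order to apply it we compare the two kinds of local homology in the top degree.

\begin{proposition}\label{prop:sdm}
If $C^j(\ga)\neq0$ for $j=\Delta(\ga)+n-1$, then $\ga$ is a symplectically degenerate maximum.
\end{proposition}

\begin{proof}
By \eqref{eq:range}, $\mu(\ga)+\nu(\ga)=\Delta(\ga)+n-1$ and $\ga$ is totally degenerate. On a slice, the splitting lemma gives
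\begin{equation}\label{eq:split}
f_N=1+f_0(\xi)+|\eta_+|^2-|\eta_-|^2,\qquad\xi\in\R^{\nu(\ga)}.
\end{equation}
The function $f_0$ has local cohomology in the top degree $\nu(\ga)$, so it has a local maximum at the origin.

Let $\psi$ be the Poincar\'e map on a transversal disc in $M$, and let $\tau$ be the return time. Choose Darboux coordinates centred on $\ga$ in which the unipotent map $d\psi(0)$ is close to the identity. Put
\[
F(x)=\tau(x)-1+\int_{[\psi(x),x]}\lambda,\qquad\varepsilon(x)=|\psi(x)-x|.
\]
From $\psi^*\lambda-\lambda=d\tau$ we get $dF=\frac12\,d\lambda\bigl(\psi(x)-x,(d\psi+1)\,\cdot\bigr)$. Hence $\varepsilon=O(|dF|)$, and $F$, viewed as a function of the midpoint of $[\psi(x),x]$, is a generating function of $\psi$.

The local Floer homology of $\psi$ is the local Morse homology of $F$, with degrees raised by $\Delta(\ga)-(n-1)$; see \cite{Gi,GG1}. With the same shift, the Morse index of $F$ is $\mu(\ga)$, and its nullity is $\nu(\ga)$. Therefore $d^2F(0)\leq0$, and it suffices to show that $F$ has a local maximum at $0$.

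Suppose that it does not. We claim that there are points $x_i\to0$ with
\begin{equation}\label{eq:points}
F(x_i)>0,\qquad|dF(x_i)|^2=o(F(x_i)).
\end{equation}
Indeed, $G=\sqrt{\max(F,0)}$ is $o(|x|)$. Given $\delta>0$, take a small ball of radius $\rho$ on which $G\leq\delta\rho/4$, and a point $x_0$ with $|x_0|<\rho/2$ and $F(x_0)>0$. The function $G(x)-\delta|x-x_0|$ is positive at $x_0$ and negative on the boundary. At its maximum we have $F>0$ and $|dG|\leq\delta$, which proves the claim.

Given $x$, let $y_0(s)$, $0\leq s\leq1$, be the trajectory from $x$ to $\psi(x)$. Close it up in $\C^n$ by setting $y(s)=y_0(s)+s(x-\psi(x))$, and put $t=1+F(x)$. Since $t-\tau=O(\varepsilon)$, the $L^2$-gradient of $\Phi_t$ at $y$ is $O(\varepsilon)$. The action $\int y_0^*\lambda-\tau\int H(y_0)$ vanishes, so the first variation formula gives
\[
\Phi_\tau(y)=\int_{[\psi(x),x]}\lambda+O(\varepsilon^2)=t-\tau+O(\varepsilon^2).
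\]
As $\int H(y)=1+O(\varepsilon)$, we obtain $\Phi_t(y)=O(\varepsilon^2)$.

Let $z$ be the projection of $y$ to $E_N$. The contraction defining $w_t$ shows that $y-z-w_t(z)$ is $O(\varepsilon)$ in $L^2$, and then also in $H^1$. Hence $\phi^N_t(z)=O(\varepsilon^2)$ and $d\phi^N_t(z)=O(\varepsilon)$. At the point $z/\|z\|$ we therefore have
\[
f_N=1+F(x)+O(\varepsilon^2),\qquad df_N=O(\varepsilon).
\]
Rotate this point into the slice. In the coordinates \eqref{eq:split} it satisfies $\eta_\pm=O(\varepsilon)$, so $f_0(\xi)=F(x)+O(\varepsilon^2)$. Taking $x=x_i$ and using \eqref{eq:points}, we find points tending to the origin at which $f_0>0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

There is at least one closed orbit by \cite{Ra}. Suppose that the theorem fails. Then there are finitely many simple closed orbits $\ga_1,\dots,\ga_r$, they have a common period, and $\mu_k:=\mu(\ga_i^k)$ does not depend on $i$. Rescale $\alpha$ so that the period is $1$. Let $\Delta$ be the common mean index, and let $m$ be the least common multiple of the orders of all roots of unity among the multipliers. In case (i) we have $m=1$.

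For $0\leq k\leq N/N_0$ put $X_k=X_k^N=Y_N^{k+1/2}$. The cohomology of $(X_k,X_{k-1})$, ordinary or equivariant, is the sum of the contributions of the circles $\ga_i^k$. Each contribution comes from the mapping torus of $g$ acting on the local pair in the slice. The Wang sequence, Lemma \ref{lem:local} and \eqref{eq:range} give the following.

\begin{itemize}
\item[(A)] $H^*(X_k,X_{k-1})$ lies in degrees between $k\Delta-n+1$ and $k\Delta+n$. Its Euler characteristic is zero, and its dimension is bounded independently of $k$, $N$ and $p$. Moreover,
\[
H^*(X_1,X_0)=\bigoplus_iC^*(\ga_i)\otimes H^*(S^1).
\]
\end{itemize}

Write $H^*(BS^1)=\F_p[u]$. If $p\nmid k$, then $B\Z_k$ has the cohomology of a point, and we obtain the following.

\begin{itemize}
\item[(B)] If $p\nmid k$, then $B_k:=H^*_{S^1}(X_k,X_{k-1})$ is the $g$-invariant part of $\bigoplus_iC^*(\ga_i^k)$, and $u$ acts on it as zero.
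\end{itemize}

For $p\nmid k$, let $R_k(q)$ be the Poincar\'e polynomial of $B_k$, and set
\[
b_k=R_k(1),\qquad\chi_k=(-1)^{n+1}R_k(-1).
\]
By Lemma \ref{lem:local}, $R_k$ does not depend on $N$, and
\begin{equation}\label{eq:periodic}
R_{k'}=q^{\mu_{k'}-\mu_k}R_k\quad\text{if }k'\equiv k\pmod{2m}.
\end{equation}
The exponent here is even. For all large $p$ the numbers $b:=b_1$ and $\chi:=\chi_1$ do not depend on $p$.

\begin{lemma}\label{lem:bound}
We have $\Delta>0$. There is a constant $C$, independent of $k$, $N$ and $p$, with the following property. If $\kappa(k+1)N_0\leq N$, then $\tH^*(X_k)$ lies in degrees between $k\Delta-n$ and $k\Delta+n$, has dimension at most $C$, and has Euler characteristic $(-1)^n$.
\end{lemma}

\begin{proof}
Let $k'=\kappa(k+1)$. By Lemma \ref{lem:ends}(b), $\tH^j(X_k)$ injects into $H^{j+1}(X_{k'},X_k)$. Hence
\begin{equation}\label{eq:inject}
\dim\tH^j(X_k)\leq\sum_{k<l\leq k'}\dim H^{j+1}(X_l,X_{l-1}).
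\end{equation}
Take $k=0$ and $j=n$. By Lemma \ref{lem:ends}(a) and (A), there is $l\geq1$ with $n+1\leq l\Delta+n$. So $\Delta>0$.

The lower bound on the degrees now follows from \eqref{eq:inject} and (A). The upper bound and the Euler characteristic follow by building $X_k$ from $X_0$. Finally, for each $j$, only the values of $l$ with $|l\Delta-j|\leq n+1$ contribute to \eqref{eq:inject}. Their number is bounded, which bounds the dimension.
\end{proof}

The next lemma replaces the parity argument of the non-degenerate case. Let $P_k(q)$ denote the Poincar\'e polynomial of $\tH^*(X_k)$.

\begin{lemma}\label{lem:window}
For every odd prime $p$ there are an integer $D$ with $1\leq D\leq C$, a model $E_N$, and a multiple $k_0\geq0$ of $p$ with the following properties. Put $k_1=k_0+p-1$.
\begin{itemize}
\item[(a)] Lemma \ref{lem:bound} applies to $X_k$, and $P_k(1)=D$, for $k_0\leq k\leq k_1$.
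\item[(b)] For $k_0<k\leq k_1$ we have $b_k\leq D$ and
\begin{equation}\label{eq:step}
P_k-P_{k-1}=(q-q^{-1})R_k.
\end{equation}
\item[(c)] In the model $E_{2\kappa N_0}$ we have $\dim\tH^*(X_1)\leq D$. Consequently $2b_1-1\leq D$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall some Smith theory. Let $X$ be one of our compact $S^1$-spaces and let $X'=X^{\Z_p}$. Outside $X'$ all isotropy groups have order prime to $p$. By the localization theorem \cite[Chapter III]{Hs}, the $\F_p[u]$-modules $H^*_{S^1}(X)$ and $H^*_{S^1}(X')$ have the same rank.

The action on $X'$ factors through $S^1/\Z_p$. Its Borel fibration is thus pulled back by a map $BS^1\to B(S^1/\Z_p)$ which is zero on cohomology in positive degrees. By naturality its spectral sequence degenerates, so the rank in question is $\dim H^*(X')$. The spectral sequence of $X$ now gives
\begin{equation}\label{eq:smith}
\dim H^*(X')\leq\dim H^*(X).
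\end{equation}
If equality holds, that spectral sequence degenerates too. In this case $H^*_{S^1}(X)$ is a free $\F_p[u]$-module, and its quotient by $u$ is $H^*(X)$.

Consider the models $N(j)=2\kappa N_0p^j$ for $j\geq0$, and put
\[
\beta_j(k)=\dim\tH^*\bigl(X_k^{N(j)}\bigr),\qquad0\leq k<2p^j.
\]
These numbers are at most $C$ by Lemma \ref{lem:bound}. Let $D$ be the largest of them, say $D=\beta_j(l)$. Then $D\geq\beta_0(0)=1$ and $D\geq\beta_0(1)$. By (A) and the exact sequence of the pair, $2b_1\leq\beta_0(0)+\beta_0(1)$. This proves (c).

Let $N=N(j+1)$ and $k_0=pl$. By (R3), for $k_0\leq k\leq k_1$ the $\Z_p$-fixed set of $X_k^N$ is $Y^t_{N(j)}$ with $t=(k+\frac12)/p$. Since $l<t<l+1$, this set is homotopy equivalent to $X_l^{N(j)}$. By \eqref{eq:smith} and the maximality of $D$, we get $\beta_{j+1}(k)=D$. This proves (a), and shows that all the modules $H^*_{S^1}(X_k)$ in this range are free.

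Now let $k_0<k\leq k_1$, so that $p\nmid k$. By (B), $B_k$ is a torsion module, so it maps to zero in $H^*_{S^1}(X_k)$. The exact sequence of the pair breaks up into short exact sequences
\[
0\to H^i_{S^1}(X_k)\to H^i_{S^1}(X_{k-1})\to B_k^{i+1}\to0.
\]
Taking Poincar\'e series gives $(P_{k-1}-P_k)/(1-q^2)=q^{-1}R_k$, which is \eqref{eq:step}. The surjection onto $B_k$ kills the unit and all multiples of $u$. It therefore factors through $\tH^*(X_{k-1})$, and $b_k\leq D$.
\end{proof}

From now on, sums over $k$ run through the range $k_0<k\leq k_1$. Adding up \eqref{eq:step}, we obtain
\begin{equation}\label{eq:total}
P_{k_1}-P_{k_0}=(q-q^{-1})\sum_kR_k .
\end{equation}
By Lemma \ref{lem:bound}, every exponent of $P_k$ is within $n$ of $k\Delta$. Also $P_k(1)=D$ and $P_k(-1)=(-1)^n$. Hence
\[
|P_k'(1)-Dk\Delta|\leq nD,\qquad|(-1)^{n+1}P_k'(-1)-k\Delta|\leq nD.
\]
Differentiating \eqref{eq:total} at $q=1$ and at $q=-1$ therefore gives
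\begin{align}
\Bigl|(p-1)D\Delta-2\sum_kb_k\Bigr|&\leq2nD,\label{eq:unsigned}\\
\Bigl|(p-1)\Delta-2\sum_k\chi_k\Bigr|&\leq2nD.\label{eq:signed}
\end{align}
The number $D$ depends on $p$, but it is at most $C$. We now treat the three hypotheses separately, always taking $p$ large.

\subsubsection*{\bf (i) No orbit is resonant}
Here $m=1$. By Lemma \ref{lem:local}, $(b_k,\chi_k)=(b,\chi)$ if $\mu_k\equiv\mu_1\pmod2$, and $b_k=\chi_k=0$ otherwise. The first alternative holds either for all $k$ or exactly for the odd $k$. Put $\epsilon=1$ or $\epsilon=1/2$ accordingly. Then \eqref{eq:unsigned} and \eqref{eq:signed} become
\[
|D\Delta-2\epsilon b|\leq\frac{2nC}{p-1},\qquad|\Delta-2\epsilon\chi|\leq\frac{2nC}{p-1}.
\]
Letting $p\to\infty$ in the second inequality, we get $\Delta=2\epsilon\chi$. In particular $\chi\geq1$. For large $p$ the first inequality then forces $D\chi=b$. By Lemma \ref{lem:window}(c),
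\[
2b-1\leq D\leq D\chi=b.
\]
We conclude that
\begin{equation}\label{eq:one}
D=b=\chi=1\quad\text{and}\quad\Delta\leq2.
\end{equation}

By (A), $H^*(X_1,X_0)$ is now two-dimensional. It lies in degrees $j$ and $j+1$, where $j\equiv n+1\pmod2$ because $\chi=1$. By Lemma \ref{lem:window}(c), $\dim\tH^*(X_1)\leq1$. So the coboundary $\tH^n(X_0)\to H^{n+1}(X_1,X_0)$ is non-zero, and $j=n+1$.

Thus $C^{n+1}(\ga_i)\neq0$ for some $i$. Now \eqref{eq:range} gives $n+1\leq\Delta+n-1$, so $\Delta=2$. By Proposition \ref{prop:sdm}, $\ga_i$ is a symplectically degenerate maximum. This contradicts Theorem \ref{thm:sdm}.

\subsubsection*{\bf (ii) The mean index is at least two}
It suffices to establish \eqref{eq:one} again, because the argument after it did not use hypothesis (i).

Since $b_k\leq D$, inequality \eqref{eq:unsigned} gives $\Delta\leq2+2n/(p-1)$ for every $p$. Hence $\Delta=2$. The same inequality now gives $\sum_k(D-b_k)\leq nD$, so $b_k=D$ with at most $nC$ exceptions. For large $p$, some $k\equiv1\pmod{2m}$ is not an exception. Then $D=b$ by \eqref{eq:periodic}, and $D=b=1$ by Lemma \ref{lem:window}(c).

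It follows that $\chi_k\leq1$ for all $k$ in our range. By \eqref{eq:signed}, $\chi_k=1$ with at most $n$ exceptions. Choosing $k\equiv1\pmod{2m}$ once more, we get $\chi=1$. This proves \eqref{eq:one}.

\subsubsection*{\bf (iii) There is a free multiplier}
We look for two iterates whose neighbours have the same pattern of indices, while the iterates themselves differ. This is a variant of the index recurrence theorem of \cite{GGM}, which is the form of the common index jump theorem \cite{LZ} used in \cite{AGKM}.

\begin{lemma}\label{lem:recurrence}
For every $l_0\in\N$ there is $l_1\in\N$ with the following property. Take any $l_1$ consecutive integers greater than $l_0$, and any residue class modulo $2m$. Among these integers there are members $k,k'$ of the class such that, for an even integer $\delta$ with $|\delta-(k'-k)\Delta|<1$,
\[
\mu_{k'+l}=\mu_{k+l}+\delta\quad\text{for }0<|l|\leq l_0,\qquad\mu_{k'}=\mu_k+\delta\pm2.
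\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:bott} to the orbit with the free multiplier $e^{2\pi i\theta_1}$, so that $\sigma_1=\pm1$. Put $\vec\theta=(\theta_1,\dots,\theta_s)$. Let $T\subset(\R/\Z)^s$ be the closure of the set of points $k\vec\theta$ with $k$ in the given class. It is a finite union of translates of a subtorus $T^0$. A character $\vec c\in\Z^s$ is trivial on $T^0$ exactly when $\vec c\cdot\vec\theta\in\Q$.

Since the multiplier is free, the coordinate $x_1$ is non-trivial on $T^0$, and on the Lie algebra of $T^0$ no other coordinate is a multiple of $x_1$. Hence $T\cap\{x_1=0\}$ is non-empty, and each $x_j$ with $j\geq2$ is non-constant on each of its components. Choose a point $\omega$ in this set with $\omega_j+l\theta_j\neq0$ for all $j\geq2$ and $|l|\leq l_0$.

The functions $\{x_j+l\theta_j\}$ with $|l|\leq l_0$ are then continuous at $\omega$, with one exception: $\{x_1\}$ jumps by one. Take small open sets $O,O'\subset T$ near $\omega$, on opposite sides of $\{x_1=0\}$. Translation by $2m\vec\theta$ is minimal on $T$, so both sets are visited with bounded gaps. Choose $k,k'$ with $k\vec\theta\in O$ and $k'\vec\theta\in O'$. By \eqref{eq:bott}, the number
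\[
\mu_{k'+l}-\mu_{k+l}-(k'-k)\Delta
\]
is within $1/4$ of $0$ for $0<|l|\leq l_0$, and within $1/4$ of $\pm2$ for $l=0$. Let $\delta$ be the integer nearest to $(k'-k)\Delta$. It is even because $k\equiv k'\pmod{2m}$.
\end{proof}

Rewrite \eqref{eq:total} as
\[
\sum_kR_k=q\,(P_{k_0}-P_{k_1})(1+q^2+q^4+\cdots).
\]
By Lemma \ref{lem:bound}, in the range $k_0\Delta+n<j\leq k_1\Delta-n$ the coefficient of $q^j$ in this polynomial depends only on the parity of $j$.

Fix $l_0$ with $l_0\Delta>4n$, and fix a residue class modulo $2m$. For large $p$, Lemma \ref{lem:recurrence} provides $k$ and $k'$ in this class, lying between $k_0$ and $k_1$ at distance greater than $l_0$ from both. Let $|j-k\Delta|\leq n$. Then $j$ and $j+\delta$ lie in the range above and have the same parity, so their coefficients agree.

By \eqref{eq:range}, only the terms $R_{k+l}$ with $|l|\leq l_0$ contribute in degree $j$. Likewise, only the terms $R_{k'+l}$ with $|l|\leq l_0$ contribute in degree $j+\delta$. For $l\neq0$ these contributions are equal, by \eqref{eq:periodic} and Lemma \ref{lem:recurrence}. So the contributions with $l=0$ are equal as well. Both $R_k$ and $q^{-\delta}R_{k'}$ have all their exponents within $n$ of $k\Delta$, and therefore $R_{k'}=q^\delta R_k$.

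On the other hand, \eqref{eq:periodic} gives $R_{k'}=q^{\delta\pm2}R_k$. Hence $R_k=0$. The residue class was arbitrary, so all the numbers $b_k$ in \eqref{eq:unsigned} vanish. That inequality then reads $(p-1)\Delta\leq2n$, which is false for large $p$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rmk:limit}
Lemma \ref{lem:window} and inequalities \eqref{eq:unsigned} and \eqref{eq:signed} do not use any of the hypotheses (i)--(iii). For a resonant orbit, however, the numbers $b_k$ and $\chi_k$ vary with $k$, and the average of $\chi_k$ can be a small fraction. Then $\Delta$ is small, and $D$ can be much larger than $b_1$. In that situation the comparison with the first iterate gives no contradiction.
\end{remark}

\section{Proof of Corollary \ref{cor:quotient}}\label{sec:quotient}

Suppose that $\bar\ga$ is the only simple closed orbit, and lift the contact form to the sphere. The simple closed orbits of the lifted form are the closed lifts of $\bar\ga^h$. There are finitely many of them, and the deck group permutes them transitively. Deck transformations preserve the lifted form, and on the sphere the index does not depend on any choice. So all these orbits have the same period, and their $k$-th iterates have the same index for every $k$.

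The multipliers of a lift are the $h$-th powers of the multipliers of $\bar\ga$. If $\zeta^h$ is a root of unity, then so is $\zeta$. Under the first hypothesis this gives $\zeta^h=1$, so no lift is resonant. Under the second hypothesis, let $e^{2\pi i\theta}$ be free. By rational independence, no other multiplier has the same $h$-th power, and $e^{2\pi ih\theta}$ is a free multiplier of the lift. In both cases we contradict Theorem \ref{thm:main}. \qed

\begin{thebibliography}{AGKM}

\bibitem[AGKM]{AGKM} M. Abreu, J. Gutt, J. Kang, L. Macarini, \emph{Two closed orbits for non-degenerate Reeb flows}, Math. Proc. Cambridge Philos. Soc. 170 (2021).

\bibitem[AZ]{AZ} H. Amann, E. Zehnder, \emph{Periodic solutions of asymptotically linear Hamiltonian systems}, Manuscripta Math. 32 (1980).

\bibitem[Ch]{Ch} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

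\bibitem[\c{C}GG1]{CGG1} E. \c{C}ineli, V. Ginzburg, B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures}, preprint, 2024.

\bibitem[\c{C}GG2]{CGG2} E. \c{C}ineli, V. Ginzburg, B. G\"urel, \emph{Filtered symplectic homology and closed Reeb orbits}, arXiv:2606.13372.

\bibitem[\c{C}GG3]{CGG3} E. \c{C}ineli, V. Ginzburg, B. G\"urel, \emph{On the Hofer--Zehnder conjecture for Reeb flows without symmetry}, arXiv:2611.17542.

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. 37 (1984).

\bibitem[CH]{CH} D. Cristofaro-Gardiner, M. Hutchings, \emph{From one Reeb orbit to two}, J. Differential Geom. 102 (2016).

\bibitem[DLLW]{DLLW} H. Duan, H. Liu, Y. Long, W. Wang, \emph{Non-hyperbolic closed characteristics on non-degenerate star-shaped hypersurfaces in $\R^{2n}$}, Acta Math. Sin. (Engl. Ser.) 34 (2018).

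\bibitem[FZ]{FZ} Z. Fan, Z. Zhao, \emph{Multiple closed characteristics on compact star-shaped hypersurfaces under mean index conditions}, arXiv:2611.30783.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The Conley conjecture}, Ann. of Math. 172 (2010).

\bibitem[GG1]{GG1} V. Ginzburg, B. G\"urel, \emph{Local Floer homology and the action gap}, J. Symplectic Geom. 8 (2010).

\bibitem[GG2]{GG2} V. Ginzburg, B. G\"urel, \emph{Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020).

\bibitem[GGM]{GGM} V. Ginzburg, B. G\"urel, L. Macarini, \emph{Multiplicity of closed Reeb orbits on prequantization bundles}, Israel J. Math. 228 (2018).

\bibitem[GHHM]{GHHM} V. Ginzburg, D. Hein, U. Hryniewicz, L. Macarini, \emph{Closed Reeb orbits on the sphere and symplectically degenerate maxima}, Acta Math. Vietnam. 38 (2013).

\bibitem[Giv]{Giv} A. Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1 (1990).

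\bibitem[GM]{GM} D. Gromoll, W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969); \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969).

\bibitem[G\"u]{Gu} B. G\"urel, \emph{Perfect Reeb flows and action--index relations}, Geom. Dedicata 174 (2015).

\bibitem[Hs]{Hs} W.-Y. Hsiang, \emph{Cohomology theory of topological transformation groups}, Springer, 1975.

\bibitem[Ka]{Ka} J. Kang, \emph{Equivariant symplectic homology and multiple closed Reeb orbits}, Internat. J. Math. 24 (2013).

\bibitem[LL]{LL} H. Liu, Y. Long, \emph{The existence of two closed characteristics on every compact star-shaped hypersurface in $\R^4$}, Acta Math. Sin. (Engl. Ser.) 32 (2016).

\bibitem[LLW]{LLW} H. Liu, Y. Long, W. Wang, \emph{Resonance identities for closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$}, J. Funct. Anal. 266 (2014).

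\bibitem[Liu]{Liu} P. Liu, \emph{Multiplicity bounds for contractible closed Reeb orbits on prequantization bundles}, arXiv:2610.24557.

\bibitem[Lo]{Lo} Y. Long, \emph{Index theory for symplectic paths with applications}, Birkh\"auser, 2002.

\bibitem[LZ]{LZ} Y. Long, C. Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. 155 (2002).

\bibitem[Ra]{Ra} P. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[Sh]{Sh} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).

\bibitem[SZ]{SZ} E. Shelukhin, J. Zhao, \emph{The $\Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021).

\bibitem[Vi]{Vi} C. Viterbo, \emph{Equivariant Morse theory for starshaped Hamiltonian systems}, Trans. Amer. Math. Soc. 311 (1989).

\end{thebibliography}

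\end{document}
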